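\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ctg}{\mathrm{T}^\ast}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\red}{/\!\!/}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ext}{\mathsf{e}}
\newcommand{\rest}{\mathsf{r}}
\newcommand{\imi}{\mathrm{i}}

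\begin{document}

\title{An elementary approach to the homological reduction of a lattice gauge model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Pflaum, Rudolph and Schmidt proved that the $\SU(2)$ lattice gauge model satisfies the
hypotheses of quantized homological reduction, so that its singular reduced phase space admits a
star product. We give a short elementary proof. Stereographic projection turns the moment map
into the angular momentum of $N$ particles in $\R^3$. The generating hypothesis and the
acyclicity condition then follow together from a single exactness criterion, whose proof uses
leading monomials, Borel's lemma and a rescaling. No slice theorem, real Nullstellensatz,
invariant theory or theory of ideals generated by analytic functions is needed for this.
\end{abstract}

\tableofcontents

\section{Introduction}

After partial gauge fixing, Hamiltonian gauge theory on a finite lattice has the phase space
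$M=\ctg G^N$, on which the compact gauge group $G$ acts by the lift of diagonal conjugation. The
Gauss law is the vanishing of the moment map $J$, and the reduced phase space
$M\red G=J^{-1}(0)/G$ is singular. Bordemann, Herbig and Pflaum \cite{BHP}, extending the
regular case treated in \cite{BHW}, showed that a suitably equivariant star product on $M$
descends to such a quotient under two conditions:
\begin{enumerate}
\item[(GH)] Every smooth function vanishing on $J^{-1}(0)$ lies in the ideal of $\Cinf(M)$
  generated by the components of $J$.
\item[(AC)] The Koszul complex of $J$ over $\Cinf(M)$ has no homology in positive degrees.
\end{enumerate}
They are called the generating hypothesis and the acyclicity condition. The main theorem of
Pflaum, Rudolph and Schmidt \cite{PRS} states that both hold for $G=\SU(2)$, and that the
standard ordered Fedosov star product on $M$ is invariant and covariant. Here $N\geq 2$. This
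assumption is tacit in \cite{PRS} and is necessary, see Remark \ref{rem:one}.

The proof in \cite{PRS} computes the symplectic slices, verifies for each orbit type that a
certain polynomial ideal is real, and deduces (GH) from several theorems of Arms, Gotay and
Jennings \cite{AGJ}. A separate density argument and \cite[Thm.~3.1]{BHP} then give (AC).
Covariance is obtained from an expansion of the star product into bidifferential operators.
The shortest route to (GH) and (AC) that we know in the literature is through the work of Herbig
and Schwarz \cite{HS}. They show that the two conditions hold precisely when all complexified
slice representations are $1$-large, and they list many such representations. In particular, the
case of zero angular momentum in $\R^3$, to which we reduce the problem, is known from
\cite[Thm.~3.5 and Sec.~4]{HS}, see also \cite{CHS}. This route rests on the symplectic slice
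theorem, on the invariant theory of reductive groups, and on Malgrange's theorems on coherent
real analytic sets and on the flatness of smooth over analytic germs \cite{Mal}.

In this paper we prove the theorem of \cite{PRS} without any of these tools, see Theorem
\ref{thm:main}. The argument has three parts.
\begin{enumerate}
\item
  In stereographic charts, $J$ is exactly twice the angular momentum $L=\sum_i q_i\times p_i$.
\item
  Conditions (GH) and (AC) together say that one complex is exact. For a map with homogeneous
  components, exactness extends from the complement of the origin to the origin if the leading
  terms are coprime squarefree monomials (Theorem \ref{thm:cone}). We apply this criterion three
  times: to a submersion, to a map consisting of two coordinates and a quadratic form, and to
  $L$. Besides partitions of unity, its proof uses the implicit function theorem, Borel's lemma,
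  the open mapping theorem and the Koszul complex of a regular sequence of monomials.
\item
  The standard ordering prescription commutes with isometries. This gives invariance and
  covariance in a few lines. It also gives strong invariance, which was not established in
  \cite{PRS} and which makes the correction operator $S$ used there unnecessary.
\end{enumerate}
We also derive the reduced star product directly, without the BRST algebra. Only for the
continuity of its coefficients do we quote a splitting theorem from \cite{BHP}, as any of the
earlier approaches does.

Several of the ideas are borrowed. Splitting a division problem into a formal part and a flat
part is classical \cite{Hor,Mal}. Comparison with leading monomials is the basic device of
Gr\"obner theory \cite[Ch.~15]{Eis}, and real zeros of leading parts are lifted as in Viro's
patchworking \cite{Viro}. Zero angular momentum occurs as a local model for $\SU(2)$ gauge theory
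in \cite{Hue} and as a slice in \cite{PRS}. Invariance properties of standard ordered star
products are studied in general in \cite{KNP}, and the description of the reduced product by a
left ideal comes from \cite{BHW,GW}. Our contribution is the direct proof of (GH) and (AC) in
Subsections \ref{sec:tool} and \ref{sec:GHAC}.

\section{The model}\label{sec:model}

Let $G$ be a compact connected Lie group with Lie algebra $\g$, and put $Q=G^N$ and $M=\ctg Q$.
In the lattice picture, $N$ is the number of links outside a maximal tree \cite[Sec.~2]{PRS}.
The group acts on $Q$ by
\[
  \Phi_g(a_1,\dots,a_N)=(ga_1g^{-1},\dots,ga_Ng^{-1})\,,
\]
and on $M$ by the cotangent lift $\Psi_g$. For $X\in\g$, let $X_Q$ and $X_M$ be the fundamental
vector fields. The moment map $J:M\to\g^*$ has the components
\begin{equation}\label{eq:J}
  J_X(\xi)=\langle \xi,X_Q\rangle\,,\qquad \xi\in\ctg Q\,.
\end{equation}
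We normalize the Poisson bracket by $\{p_j,q^k\}=\delta_j^k$, so that
\begin{equation}\label{eq:brackets}
  \{J_X,f\}=X_Mf\,,\qquad \{J_X,J_Y\}=-J_{[X,Y]}\,.
\end{equation}
Given a basis $E_1,\dots,E_d$ of $\g$, we write $J_l=J_{E_l}$.

Let $M_0=J^{-1}(0)$, and let $\Cinf(M_0)$ be the image of the restriction map
$\rest: f\mapsto f|_{M_0}$ on $\Cinf(M)$. The algebra of smooth functions on $M\red G=M_0/G$ is
$\Cinf(M_0)^G$. Averaging over $G$ shows that each of its elements has an invariant extension to
$M$. The reduced Poisson bracket is given by $\{\rest f,\rest f'\}=\rest\{f,f'\}$ for invariant
$f,f'$, see \cite{SL}. Functions are complex valued throughout. Since $J$ is real, this makes no
difference for (GH) and (AC).

\section{The standard ordered star product on $\ctg G^N$}\label{sec:star}

Let $\nabla$ be the Levi-Civita connection of a bi-invariant metric on $Q$. For $G=\SU(2)$ we
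take the Killing metric. Denote by $\calP\subset\Cinf(M)$ the functions which are polynomial in
the momenta. The standard ordering prescription assigns to $f\in\calP$ the differential operator
\begin{equation}\label{eq:rho}
  \rho(f)\psi=\sum_{r\geq0}\frac1{r!}\Big(\frac{\lambda}{\imi}\Big)^r\,
  \frac{\partial^rf}{\partial p_{j_1}\cdots\partial p_{j_r}}\Big|_{p=0}\,
  (\nabla^r\psi)_{j_1\dots j_r}\,,\qquad \psi\in\Cinf(Q)\,,
\end{equation}
where repeated indices are summed. The \emph{standard ordered Fedosov star product} $\star$,
which is the product used in \cite{PRS}, was constructed by Bordemann, Neumaier and Waldmann
\cite{BNW}. It is characterized by the following properties, which are also summarized in
\cite[Sec.~2.1]{KNP}.
\begin{enumerate}[(S1)]
\item
  It is an associative product on $\Cinf(M)[[\lambda]]$ with unit $1$, given in each order by a
  bidifferential operator. One has $f\star f'=ff'+O(\lambda)$ and
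  $[f,f']_\star=\frac{\lambda}{\imi}\{f,f'\}+O(\lambda^2)$.
\item
  The space $\calP[[\lambda]]$ is a subalgebra, on which $\rho$ is injective and satisfies
  $\rho(f\star f')=\rho(f)\rho(f')$.
\end{enumerate}
One calls $\star$ \emph{invariant} if every $\Psi_g^*$ is an automorphism of it. It is called
\emph{covariant} if
\begin{equation}\label{eq:cov}
  [J_X,J_Y]_\star=\imi\lambda\,J_{[X,Y]}\qquad\text{for all }X,Y\in\g\,,
\end{equation}
and \emph{strongly invariant} if
\begin{equation}\label{eq:strong}
  [J_X,f]_\star=\frac{\lambda}{\imi}\,X_Mf\qquad\text{for all }X\in\g,\ f\in\Cinf(M)\,.
\end{equation}
By \eqref{eq:brackets}, strong invariance implies covariance.

\section{Homological reduction}

\subsection{The Koszul complex}

Let $F=(F_1,\dots,F_d):U\to\R^d$ be a smooth map on a manifold, and let $E_1,\dots,E_d$ be the
standard basis of $\R^d$. The Koszul complex of $F$ consists of the modules
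$K_k(U)=\Cinf(U)\otimes\Lambda^k\R^d$ and the $\Cinf(U)$-linear graded derivation $\partial$ with
$\partial E_l=F_l$. The following convention allows us to treat (GH) and (AC) at the same time.

\begin{Definition}
  An element $z\in K_k(U)$ is a \emph{cycle} if either $k>0$ and $\partial z=0$, or $k=0$ and $z$
  vanishes on $F^{-1}(0)$. The map $F$ is \emph{exact at a point} if every cycle defined near that
  point is a boundary on some neighbourhood of it.
\end{Definition}

In each degree, the cycles form a closed submodule which contains the boundaries. For $F=J$, the
statement that every cycle on $M$ is a boundary is (GH) in degree zero and (AC) in positive
degrees. Exactness at a point does not depend on the choice of coordinates.

\begin{Lemma}\label{lem:basic}
  \begin{enumerate}[{\rm(i)}]
  \item If $F$ is exact at every point of $U$, then every cycle on $U$ is a boundary on $U$.
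  \item Exactness is unaffected if $F$ is replaced by $RF$, where $R$ is a smooth map with values
    in $\mathrm{GL}(d,\R)$.
  \item The map $F$ is exact at every point where it does not vanish.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (i) If $z=\partial w_\alpha$ on the members of an open cover and $(\chi_\alpha)$ is a
  subordinate partition of unity, then $z=\partial\sum_\alpha\chi_\alpha w_\alpha$.
  (ii) The zero set is unchanged, and $E_l\mapsto\sum_kR_{lk}E_k$ induces an isomorphism of the two
  complexes.
  (iii) The chain $u=|F|^{-2}\sum_lF_lE_l$ satisfies $\partial u=1$, so $z=\partial(u\wedge z)$
  for every cycle $z$.
\end{proof}

\subsection{A tool for conical singularities}\label{sec:tool}

In this subsection, $F_1,\dots,F_d$ are real homogeneous polynomials of positive degrees in
$x\in\R^n$. We regard them as functions of $(x,s)\in\R^n\times\R^m$, where $s$ is a parameter.

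\begin{Theorem}\label{thm:cone}
  Assume the following.
  \begin{enumerate}[{\rm(a)}]
  \item
    The variables $x_1,\dots,x_n$ can be given positive integer weights such that the part of
    lowest weight of each $F_l$ is a monomial $\mu_l$, and the product $\mu_1\cdots\mu_d$ is
    squarefree.
  \item
    The map $F$ is exact at every point with $x\neq0$.
  \end{enumerate}
  Then $F$ is exact at every point.
\end{Theorem}

The proof consists of two lemmas, one for each hypothesis. A chain is called \emph{flat} if all
its derivatives vanish on $\{0\}\times\R^m$.

\begin{Lemma}\label{lem:formal}
  Under hypothesis {\rm(a)}, every cycle on $\R^n\times\R^m$ is the sum of a boundary and a flat
  cycle.
\end{Lemma}

\begin{proof}
  Let $\gamma_i$ be the weight of $x_i$ and $\delta_l$ that of $\mu_l$. Give $E_l$ the weight
  $\delta_l$, and expand chains into Taylor series at $x=0$ with coefficients in $\Cinf(\R^m)$.
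  The Koszul differential $\partial^\circ$ of $\mu=(\mu_1,\dots,\mu_d)$ preserves weights, and
  $\partial-\partial^\circ$ raises them. Let $z$ be a cycle whose series has no terms of weight
  less than $r$, and let $z_r$ be its part of weight $r$. We claim that
  \begin{equation}\label{eq:claim}
    z_r=\partial^\circ w_r
  \end{equation}
  for a chain $w_r$ which is polynomial in $x$ and of weight $r$.

  If $z$ has positive degree, then $\partial z=0$ gives $\partial^\circ z_r=0$. Monomials in
  disjoint sets of variables form a regular sequence in $\Cinf(\R^m)[x]$, so their Koszul complex
  is exact in positive degrees \cite[Ch.~17]{Eis}. This gives \eqref{eq:claim}.

  If $z$ has degree zero, we must show that each monomial $x^\alpha$ occurring in $z_r$ is
  divisible by some $\mu_l$. Suppose that $x^\alpha$ is not. Since $\mu_l$ is squarefree, it
  contains a variable $y_l$ which is absent from $x^\alpha$. The restriction of $z_r$ to
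  $\{y_1=\dots=y_d=0\}$ still contains $x^\alpha$. Hence $z_r(a,s)\neq0$ for some $s$ and some
  $a\in\R^n$ whose vanishing coordinates are exactly $y_1,\dots,y_d$. At this point $\mu(a)=0$, and
  the matrix $(\partial\mu_l/\partial y_k)(a)$ is diagonal and invertible. Write
  $t\cdot x=(t^{\gamma_1}x_1,\dots,t^{\gamma_n}x_n)$. The function $t^{-\delta_l}F_l(t\cdot x)$ is a
  polynomial in $(t,x)$ which equals $\mu_l(x)$ at $t=0$. By the implicit function theorem, there
  is a smooth curve $a(t)$ with $a(0)=a$ and $F(t\cdot a(t))=0$. As $z$ vanishes on $F^{-1}(0)$,
  Taylor's formula yields
  \[
    z_r(a,s)=\lim_{t\to0}\,t^{-r}z\big(t\cdot a(t),s\big)=0\,.
  \]
  This contradiction proves \eqref{eq:claim}.

  The cycle $z-\partial w_r$ has no terms of weight less than $r+1$. Starting with $r=0$ and
  repeating the construction, we obtain chains $w_0,w_1,\dots$\,. By Borel's lemma with parameters,
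  $\sum_rw_r$ is the Taylor series of a smooth chain $w$. Then $z-\partial w$ is flat.
\end{proof}

\begin{Lemma}\label{lem:flat}
  Under hypothesis {\rm(b)}, every flat cycle on $\R^n\times\R^m$ is a boundary on $\{|x|<1\}$.
\end{Lemma}

\begin{proof}
  Let $D$ be the automorphism of the Koszul algebra on $\R^n\times\R^m$ given by
  \[
    (Df)(x,s)=f(x/2,s)\,,\qquad DE_l=2^{-\deg F_l}E_l\,.
  \]
  By homogeneity, it commutes with $\partial$ and preserves cycles. Let $z$ be a flat cycle of
  degree $k$, and let $z_j$ be the restriction of $D^jz$ to $A=\{\frac14<|x|<4\}\times\R^m$.
  Flatness implies that $C^jz_j\to0$ in the Fr\'echet space $K_k(A)$ for every constant $C>0$. By
  a diagonal argument, there are numbers $C_j\geq1$ with $C_j\to\infty$ and $(C_j)^jz_j\to0$.

  By (b) and Lemma \ref{lem:basic}(i), $\partial$ maps $K_{k+1}(A)$ onto the closed subspace of
  cycles in $K_k(A)$. By the open mapping theorem, null sequences lift to null sequences. Thus
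  \[
    (C_j)^jz_j=\partial v_j\qquad\text{with }v_j\to0\text{ in }K_{k+1}(A)\,.
  \]
  Choose $\varphi\in\Cinf(\R^n)$ equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$, and put
  $\chi(x)=\varphi(x)-\varphi(2x)$. Extend $\chi v_j$ by zero to $\R^n\times\R^m$ and define
  \[
    w=\sum_{j\geq0}(C_j)^{-j}\,D^{-j}(\chi v_j)\,.
  \]
  The operator $D^{-j}$ enlarges derivatives of order at most $r$ by a factor of at most $c^{\,j}$,
  where $c=2^{\,r+\sum_l\deg F_l}$. The sequence $\chi v_j$ is bounded, and
  $\sum_j(c/C_j)^j<\infty$. So the series converges locally uniformly with all derivatives, and
  $w$ is smooth. For $0<|x|<1$ we have
  \[
    \partial w=\sum_{j\geq0}D^{-j}(\chi\,D^jz)=\sum_{j\geq0}\chi(2^jx)\,z=z\,.
  \]
  By continuity, this holds at $x=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
  Given a cycle near a point $(0,s)$, multiply it by a cut-off function to obtain a cycle on
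  $\R^n\times\R^m$. Then apply Lemmas \ref{lem:formal} and \ref{lem:flat}.
\end{proof}

As a first application we recover a familiar fact.

\begin{Corollary}\label{cor:subm}
  A smooth map is exact at every point where it is a submersion.
\end{Corollary}

\begin{proof}
  By Lemma \ref{lem:basic}(iii) we may assume that the point is a zero. In suitable coordinates
  the map is then $(x_1,\dots,x_d)$. Theorem \ref{thm:cone} applies with $n=d$ and all weights
  equal to one, hypothesis (b) being Lemma \ref{lem:basic}(iii).
\end{proof}

\subsection{The quantized version}

We return to the model and put $\calA=\Cinf(M)$. Assume that (GH) holds. Then there are linear
maps $\ext:\Cinf(M_0)\to\calA$ and $h:\calA\to\calA\otimes\g$ which carry invariant elements to
invariant elements and satisfy
\begin{equation}\label{eq:split}
  \rest\,\ext=\id\,,\qquad \partial h=\id-\ext\,\rest\,.
\end{equation}
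Indeed, averaging shows that the surjections $\rest:\calA\to\Cinf(M_0)$ and
$\partial:\calA\otimes\g\to\ker\rest$ remain surjective on invariants. So it suffices to choose
preimages of suitable bases. We may also assume that $\ext1=1$. To achieve this, let $m_0\in M_0$
be the zero covector at the unit element, which is a fixed point. Then add $\phi(m_0)(1-\ext1)$
to $\ext\phi$ and subtract $f(m_0)\,h1$ from $hf$. This preserves \eqref{eq:split}, and also
continuity and equivariance if the maps have these properties.

Extend all maps to formal power series in $\lambda$ and define
\[
  \bm\partial\Big(\sum_lf_lE_l\Big)=\sum_lf_l\star J_l\,,\qquad
  T=\id+(\bm\partial-\partial)h\,,\qquad \bm{\rest}=\rest\,T^{-1}.
\]
The inverse exists because $T=\id+O(\lambda)$.

\begin{Proposition}\label{prop:reduction}
  Assume that {\rm(GH)} and {\rm(AC)} hold and that $\star$ is invariant and strongly invariant.
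  Then
  \begin{equation}\label{eq:reduced}
    \phi\,\tilde\star\,\phi'=\bm{\rest}\,(\ext\phi\star\ext\phi')\,,\qquad
    \phi,\phi'\in\Cinf(M_0)^G[[\lambda]]\,,
  \end{equation}
  is a star product on $M\red G$. That is, it is an associative product with unit $1$ which
  deforms the pointwise product, and its commutator is
  $\frac{\lambda}{\imi}\{\phi,\phi'\}+O(\lambda^2)$.
\end{Proposition}

\begin{proof}
  Let $\calJ$ be the image of $\bm\partial$, a left ideal of $\calA[[\lambda]]$. We first show
  that $\lambda f\in\calJ$ implies $f\in\calJ$. If $\lambda f=\sum_lf_l\star J_l$, then the
  constant terms of the $f_l$ form a Koszul cycle. By (AC), there are $c_{lk}=-c_{kl}\in\calA$
  with $f_l=\sum_kc_{lk}\star J_k+\lambda f_l'$. By \eqref{eq:cov},
  \[
    f=\frac{\imi}{2}\sum_{k,l}c_{lk}\star J_{[E_k,E_l]}+\sum_lf_l'\star J_l\in\calJ\,.
  \]
  It follows that $\ext\phi\in\calJ$ only for $\phi=0$. For otherwise we could divide by a power
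  of $\lambda$ so that $\phi$ has a non-zero constant term, whereas the constant term of an
  element of $\calJ$ vanishes on $M_0$.

  By \eqref{eq:split}, $T=\ext\,\rest+\bm\partial h$. Hence
  $f=\ext\,\bm{\rest}f+\bm\partial hT^{-1}f$ for all $f$. Consequently, $\calA[[\lambda]]$ is the
  direct sum of $\calJ$ and the image of $\ext$, and we have $\bm{\rest}\,\ext=\id$ and
  $\ker\bm{\rest}=\calJ$.

  Since $\star$ is invariant, $\calA^G[[\lambda]]$ is a subalgebra, and $\bm{\rest}$ maps it onto
  $\Cinf(M_0)^G[[\lambda]]$. By \eqref{eq:strong}, its elements commute with the $J_l$. So
  $\calJ\cap\calA^G[[\lambda]]$ is a two-sided ideal in it, and \eqref{eq:reduced} is the product
  of the quotient algebra. The remaining assertions follow from (S1), $\ext1=1$ and
  $\bm{\rest}=\rest+O(\lambda)$.
\end{proof}

\section{Application to the model}

From now on, $G=\SU(2)$ and $N\geq2$.

\subsection{The generating hypothesis and the acyclicity condition}\label{sec:GHAC}

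The total angular momentum of $N$ particles in $\R^3$ is the map
\[
  L:\R^{6N}\to\R^3\,,\qquad L=\sum_{i=1}^Nq_i\times p_i\,.
\]
We write $q_i=(q_{i1},q_{i2},q_{i3})$, and likewise for $p_i$.

\begin{Lemma}\label{lem:charts}
  The manifold $M$ is covered by $2^N$ charts onto $\R^{6N}$, in each of which $J=2L$.
\end{Lemma}

\begin{proof}
  View $G$ as the group of unit quaternions $a=a_0+\vec a$, and $\g=\R^3$ as the imaginary
  quaternions with their standard basis. Conjugation fixes $a_0$ and rotates $\vec a$. Hence the
  stereographic projections
  \[
    G\setminus\{\mp1\}\to\R^3\,,\qquad a\mapsto q=\frac{\vec a}{1\pm a_0}\,,
  \]
  are equivariant, where $X\in\g$ acts on $\R^3$ by $q\mapsto[X,q]=2X\times q$. Take their
  $N$-fold products and the induced cotangent charts. In these, \eqref{eq:J} reads
  $J_X=\sum_ip_i\cdot(2X\times q_i)=2X\cdot L$.
\end{proof}

\begin{Lemma}\label{lem:away}
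  The map $L$ is exact at every point other than the origin.
\end{Lemma}

\begin{proof}
  Consider first the map
  \[
    F=(u,v,B)\,,\qquad B=\sum_{i=2}^N(q_{i1}p_{i2}-q_{i2}p_{i1})\,,
  \]
  of the variables $u$, $v$ and $q_{i1},q_{i2},p_{i1},p_{i2}$ for $i\geq2$, with any number of
  parameters. Since $B$ is non-degenerate, $F$ is a submersion at each zero at which these
  variables do not all vanish. So hypothesis (b) of Theorem \ref{thm:cone} holds, by Corollary
  \ref{cor:subm} and Lemma \ref{lem:basic}(iii). Give $q_{21}$ and $p_{22}$ weight $1$ and the
  other variables weight $2$. The parts of lowest weight are $u$, $v$ and $q_{21}p_{22}$, so (a)
  holds too. Thus $F$ is exact everywhere.

  The map $L$ is unchanged by permutations of the particles and by $(q_i,p_i)\mapsto(p_i,-q_i)$.
  We may therefore work near a point with $q_1\neq0$. There we choose a rotation $R\in\SO(3)$,
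  depending smoothly on $q_1$, with $Rq_1=(0,0,|q_1|)$. Take as coordinates $q_1$, the $q_i'=Rq_i$
  for $i\geq2$, and all $p_i'=Rp_i$. Then
  \[
    RL=|q_1|\,(-p_{12}',\,p_{11}',\,0)+\sum_{i=2}^Nq_i'\times p_i'\,.
  \]
  The first two components $u,v$ of $RL$ can replace $p_{12}',p_{11}'$ as coordinates, and the
  third component is $B(q',p')$. So $RL$ is the map $F$, with the remaining coordinates as
  parameters. Now apply Lemma \ref{lem:basic}(ii).
\end{proof}

\begin{Proposition}\label{prop:GHAC}
  The lattice gauge model satisfies {\rm(GH)} and {\rm(AC)}.
\end{Proposition}

\begin{proof}
  Give $q_{21},p_{22}$ weight $1$, give $q_{12},q_{13},p_{11},p_{13}$ weight $2$, and give all
  other variables weight $4$. Then
  \[
    L=\big(q_{12}p_{13}\,,\ q_{13}p_{11}\,,\ q_{21}p_{22}-q_{12}p_{11}\big)
    +\text{terms of weight at least }5\,.
  \]
  The parts of lowest weight are $q_{12}p_{13}$, $q_{13}p_{11}$ and $q_{21}p_{22}$, which involve
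  six distinct variables. By Lemma \ref{lem:away} and Theorem \ref{thm:cone}, $L$ is exact at
  every point. By Lemma \ref{lem:charts}, so is $J$. Lemma \ref{lem:basic}(i) completes the proof.
\end{proof}

\subsection{Invariance conditions}

\begin{Proposition}\label{prop:inv}
  The product $\star$ is invariant, strongly invariant and covariant.
\end{Proposition}

\begin{proof}
  Each $\Phi_g$ is an isometry and so preserves $\nabla$. By \eqref{eq:rho},
  \[
    \rho(\Psi_g^*f)=\Phi_g^*\,\rho(f)\,(\Phi_g^*)^{-1}\qquad\text{for }f\in\calP\,.
  \]
  In view of (S2), $\Psi_g^*$ is an automorphism of $\calP[[\lambda]]$. Differentiation with
  respect to $g$ gives $\rho(X_Mf)=[X_Q,\rho(f)]$. Since $\rho(J_X)=\frac{\lambda}{\imi}X_Q$, we
  obtain
  \[
    \rho\big([J_X,f]_\star\big)=\frac{\lambda}{\imi}\,[X_Q,\rho(f)]
    =\rho\Big(\frac{\lambda}{\imi}X_Mf\Big)\,,
  \]
  so \eqref{eq:strong} holds on $\calP$. In each order of $\lambda$, invariance and strong
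  invariance are identities between (bi)differential operators. Every finite jet is the jet of an
  element of $\calP$. Hence they hold for all smooth functions. Covariance follows from
  \eqref{eq:brackets}.
\end{proof}

Propositions \ref{prop:GHAC} and \ref{prop:inv} together give the main theorem of \cite{PRS},
with the addition of strong invariance.

\begin{Theorem}\label{thm:main}
  For $G=\SU(2)$ and $N\geq2$, the moment map on $\ctg G^N$ satisfies the generating hypothesis
  and the acyclicity condition. The standard ordered Fedosov star product on $\ctg G^N$ is
  invariant, covariant and strongly invariant.
\end{Theorem}

\begin{Corollary}\label{cor:star}
  For $G=\SU(2)$ and $N\geq2$, formula \eqref{eq:reduced} defines a star product on
  $\ctg G^N\red G$. For a suitable choice of $\ext$ and $h$, its coefficients are continuous in
  the Fr\'echet topology.
\end{Corollary}

\begin{proof}
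  The first assertion follows from Theorem \ref{thm:main} and Proposition \ref{prop:reduction}.
  For the second we use \cite[Thm.~3.2]{BHP}, a consequence of the division and extension theorems
  of Bierstone and Schwarz \cite{BS}. It states that if an equivariant real analytic map for a
  compact group satisfies (GH) and (AC), then there are continuous equivariant linear maps $\ext$
  and $h$ satisfying \eqref{eq:split}. Our $J$ is real analytic. Each coefficient of
  \eqref{eq:reduced} is a finite sum of compositions of $\rest$, $\ext$, $h$ and (bi)differential
  operators, and is therefore continuous.
\end{proof}

For equivariant $\ext$ and $h$, \eqref{eq:reduced} is the formula obtained in \cite{PRS} from the
BRST algebra, whose product restricts to $\star$ on functions. By \eqref{eq:strong} and
$\bm{\rest}\,\ext=\id$, the quantized action of $\g$ on $\Cinf(M_0)[[\lambda]]$ is the classical
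one. Its invariants are thus $\Cinf(M_0)^G[[\lambda]]$, and the isomorphism $S$ in the final
corollary of \cite{PRS} can be taken to be the identity.

\begin{Remark}\label{rem:one}
  For $N=1$, condition (AC) is false. The chain $q_{11}E_1+q_{12}E_2+q_{13}E_3$ is a cycle for
  $L=q_1\times p_1$. It is not a boundary near the origin, since boundaries vanish there to second
  order. The other conclusions remain true, as we now show.

  Proposition \ref{prop:inv} does not use $N\geq2$. For (GH), note that Lemmas \ref{lem:formal}
  and \ref{lem:flat} treat each degree separately. Away from the origin, $L$ has the normal form
  $(u,v,0)$, which is exact in degree zero by Corollary \ref{cor:subm}. In the proof of Lemma
  \ref{lem:formal}, take all weights equal to one, so that $\partial^\circ=\partial$. Then $z_r$
  vanishes under the substitution $(q_1,p_1)=(\sigma y,\tau y)$, where $\sigma,\tau\in\R$ and
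  $y\in\R^3$. Monomials with the same image under this substitution are congruent modulo the
  components of $L$. So \eqref{eq:claim} holds, and (GH) follows.

  Finally, let $H\subset G$ be a maximal torus with Weyl group $W$. Restriction to the fixed point
  set $M^H=\ctg H$ gives a map $\Cinf(M_0)^G\to\Cinf(\ctg H)^W$. It is injective because every
  orbit in $M_0$ meets $\ctg H$. It is Poisson because Hamiltonian vector fields of invariant
  functions are tangent to $M^H$. To see that it is surjective, use the charts of Lemma
  \ref{lem:charts}, in which $\ctg H$ is a plane on which $W$ acts by $-1$. An even smooth function
  of $(x,y)\in\R^2$ is a smooth function of $x^2,xy,y^2$ \cite{Sch}, so it extends to a function of
  $|q_1|^2$, $q_1\cdot p_1$, $|p_1|^2$. The two extensions are glued by an invariant partition of
  unity. Hence the $W$-invariant Moyal product on $\ctg H=S^1\times\R$ gives a star product on
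  $M\red G$.
\end{Remark}

\section{Outlook}

The argument suggests two questions.
\begin{enumerate}
\item
  Theorem \ref{thm:cone} makes no reference to a group, but the charts and the weights in
  Subsection \ref{sec:GHAC} are special to $\SU(2)$. For which other gauge groups do the local
  models of the moment map have coprime squarefree leading monomials?
\item
  Borel's lemma and the open mapping theorem give primitives, but no continuous linear choice of
  them. An explicit construction of $\ext$ and $h$ would remove the reference to \cite{BS} from
  Corollary \ref{cor:star} and make the product \eqref{eq:reduced} explicit.
\end{enumerate}

\end{document}
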